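# A short proof that accumulation-free Cayley graphs are the 1-skeleta of flat Cayley complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that a planar Cayley graph can be embedded in the plane without accumulation points of vertices if and only if it is the 1-skeleton of a flat Cayley complex. We give a short proof from textbook facts. For one direction, we lift the embedding to a universal cover. For the other, a coset count gives three independent paths from each vertex to infinity. These show that the cycles bounding faces can be recognised in the abstract graph. We also show that for finite groups the plane must be replaced by the sphere, unless the degree is at most two.

## 1. Introduction

Let Γ be a group with a finite generating set S ⊆ Γ∖{1}. Let G be its Cayley graph, with edges {g, gs}, and let d be its degree. As in [G], parallel edges are identified, so G is simple. An *embedding* is a homeomorphism onto its image. An embedding of G in ℝ² is *accumulation-free* if every bounded set contains only finitely many vertices. We call G accumulation-free if it has such an embedding.

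The *simplified Cayley complex* of a presentation ⟨S | R⟩ of Γ is obtained from G by attaching a disc along each closed walk traced by a relator. Walks that differ by rotation or reversal share one disc, and walks of length two get none. The Cayley complex is *flat* if its simplified complex embeds in ℝ².

**Theorem A** (Georgakopoulos [G, Theorem 1.1]). *A Cayley graph of an infinite, finitely generated group Γ is accumulation-free if and only if it is the 1-skeleton of a flat Cayley complex of Γ.*

The statement in [G] also allows finite groups, whose planar Cayley graphs are trivially accumulation-free. For these it needs a correction: it fails for K₄ as a Cayley graph of ℤ₂². The exact result is as follows.

**Proposition B.** *A finite planar Cayley graph is the 1-skeleton of a simplified Cayley complex that embeds in the sphere S². It is the 1-skeleton of one that embeds in ℝ² if and only if d ≤ 2.*

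We thus prove the statement of [G] in every case in which it is true. If "flat" is read as "embeds in S²", our proofs give it for all finitely generated groups.

### Previous proofs

The proof in [G] has three substantial ingredients.

1. Two vertices cannot cut off a finite set (Lemma 3.4 there). This is proved by analysing the cut vertices and paths of a minimal counterexample, and then three possible positions of a translated separator.
2. Automorphisms preserve finite face boundaries (Lemma 3.5). This is proved by analysing the bridges of a translated boundary and the intervals between their attachments.
3. Thomassen's criterion [Th, Lemma 7.1] for the existence of an accumulation-free embedding. This is quoted, and it does the re-embedding in the "if" direction.

Ingredient 2 was obtained earlier by Renault [R, §2], for embeddings with C¹ edges. He first modifies the embedding and then proves three lemmas on face boundaries and their intersections. The later papers [GH, G2] treat wider classes of planar Cayley graphs with more machinery. I know of no simpler proof of Theorem A than the one in [G].

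### What is new

The contribution is the proof, together with the correction in Proposition B.

- **Thomassen's criterion is eliminated.** We delete the accumulation points and lift to the universal cover of what remains (§3). This direction uses no graph theory.
- **The three-case analysis becomes a coset count** (Lemma 1). The method is that of atoms, due to Mader [M] and Watkins [W], in Hamidoune's form for groups [H]. We prove all that we use.
- **The analysis of bridges and translates disappears.** We describe the face boundaries without reference to the embedding (Lemma 2), so their invariance is automatic. This adapts Tutte's description of the faces of a finite 3-connected plane graph [Tu] and its textbook proof [D, §4.2].

The proof also identifies the complex. Its 2-cells are bounded by the chordless cycles whose deletion leaves no finite component.

## 2. Standard facts

The *inside* of a Jordan curve is the bounded component of its complement. Besides the Jordan–Schoenflies theorem and the lifting criterion for covering spaces, Theorem A needs three textbook facts.

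- **Theta graphs** [MT, Ch. 2]. Three arcs with the same two ends, and otherwise disjoint, divide the plane or sphere into three regions. These are bounded by the three pairs of arcs.
- **Menger's theorem** [D, §3.3]. Let B be a set of vertices of a finite graph and let v ∉ B. If no set of at most two vertices other than v separates v from B, then there are three paths from v to B that pairwise meet only in v.
- **Surfaces** [AS, Ch. I]. A simply connected non-compact surface without boundary is homeomorphic to ℝ².

We also use the usual dictionary between presentations and complexes.

**(∗)** *Every simplified Cayley complex is simply connected. Conversely, let 𝒞 be a Γ-invariant set of cycles of G. If attaching one disc along each member of 𝒞 gives a simply connected complex X, then X is a simplified Cayley complex of Γ.*

The first statement is inherited from the usual Cayley complex. For the second, let R consist of the reduced relations of length two and the words read around the cycles of 𝒞 through 1. By invariance, the latter words trace exactly the cycles of 𝒞. Simple connectivity says that every word that is trivial in Γ is a consequence of R.

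## 3. Flat implies accumulation-free

Let Γ be infinite, and let φ be an embedding of a simplified Cayley complex X in ℝ², or more generally in S² = ℝ² ∪ {∞}. Let Z ⊆ S² be the set of accumulation points of the images of the vertices. It is closed and non-empty. It misses φ(X), because the vertices have no accumulation point in X.

Let U be the component of S²∖Z containing φ(X). Its universal cover is a plane; write p: ℝ² → U for the covering map. Since X is simply connected, φ lifts to a map ψ: X → ℝ² with p∘ψ = φ. This is an embedding, with continuous inverse φ⁻¹∘p on its image. If the vertices of ψ(X) accumulated at a point q, then p(q) would lie in Z ∩ U = ∅. So ψ restricts to an accumulation-free embedding of G. ∎

## 4. Accumulation-free implies flat

Let Γ be infinite. If d ≤ 2, then G is a two-way infinite path, and (∗) applies with 𝒞 = ∅. So assume d ≥ 3.

Put T = S ∪ S⁻¹ ∪ {1}, so that |T| = d + 1 ≥ 4. The set of *neighbours* of a set A ⊆ Γ is AT∖A.

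**Lemma 1.** *Every finite non-empty set A ⊆ Γ has at least three neighbours.*

*Proof.* Let n(A) = |AT| − |A|. This function is invariant under left translation. Since (A∪B)T = AT ∪ BT and (A∩B)T ⊆ AT ∩ BT, we have

$$n(A\cap B)+n(A\cup B)\le n(A)+n(B).$$

Let κ be the minimum of n over finite non-empty sets. Let A be a smallest set attaining it, translated so that 1 ∈ A.

For a ∈ A, the sets A ∩ aA and A ∪ aA are finite and non-empty. The inequality therefore forces n(A ∩ aA) = κ, and so aA = A by minimality. Hence A is a subgroup. Its neighbours form a non-empty union of right cosets of A, so |A| ≤ κ.

Suppose κ ≤ 2. Then

$$4\le |T|\le |AT|=|A|+\kappa\le 4 .$$

So |A| = 2 and T = AT = A ∪ As for some s ∉ A. Since T∖A is closed under inversion, As = s⁻¹A. This gives As·A = As and As·As = As·s⁻¹A = A. Thus T is closed under multiplication, so T = Γ, a contradiction. ∎

**Corollary.** *If W is a finite set of vertices and v ∈ W, then there are three paths from v to vertices outside W that pairwise meet only in v.*

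*Proof.* Apply Menger's theorem in the finite graph induced on WT. If at most two vertices separated v from WT∖W, the component of v after their deletion would contradict Lemma 1. ∎

Now fix an accumulation-free embedding and regard G as a subset of ℝ². Call a cycle *empty* if its inside contains no point of G.

**Lemma 2.** *A cycle C is empty if and only if it has no chord and G − C has no finite component.*

*Proof.* If C is not empty, then its inside contains a chord or a component of G − C. Such a component is bounded, hence finite.

Conversely, let C be empty, with inside F. By Schoenflies, we may assume that C is a round circle.

Suppose C has a chord xy. Together with the straight segment from x to y, it forms a Jordan curve J. The two parts into which the segment cuts F lie on opposite sides of J, and hence so do the two x–y paths of C. Each of these paths has an inner vertex. So the vertices inside J form a finite non-empty set. Its only possible neighbours are x and y, contrary to Lemma 1.

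Suppose G − C has a finite component K, and let v ∈ K. Take a closed round disc D whose interior contains C and all edges incident with K. By the Corollary, G contains three arcs from v to ∂D that pairwise meet only in v. Stopped at their first points on ∂D, they cut the interior of D into three sectors. (Collapse ∂D to a point to obtain a theta graph.) The connected set F lies in one sector, so its boundary C misses the arc that does not bound that sector. But an arc of G from v to ∂D must meet C, by the choice of D. This is a contradiction. ∎

**Completion of the proof.** Let X be obtained from G by attaching a disc along each empty cycle. By Lemma 2, the set of empty cycles is Γ-invariant. By (∗), it remains to check that X is simply connected and planar.

*X is simply connected.* We show that each cycle C is null-homotopic in X, by induction on the finite number of edges inside it. If C is empty, it bounds a 2-cell. Otherwise some path joins two vertices of C through its inside: take a chord, or two of the paths given by the Corollary from a vertex inside C. This path splits C into two cycles with fewer edges inside. Both are null-homotopic, and hence so is C.

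*X embeds in ℝ².* The insides of the empty cycles are distinct components of ℝ²∖G. Filling them in gives a continuous injection X → ℝ². Its inverse is continuous provided that each point q of the image has a neighbourhood meeting only finitely many closed cells. This is clear if q ∉ G. If q ∈ G, take a disc around q that meets only finitely many edges. This disc cannot meet a closed 2-cell without meeting its boundary, and each edge lies on at most two empty cycles, one on each side.

This proves Theorem A. ∎

The last observation also shows that the presentation given by (∗) is finite.

## 5. Finite groups

This section proves Proposition B and is not needed for Theorem A. Let Γ be finite and G planar.

If d ≤ 2, then G is a vertex, an edge or a cycle. Fill in the cycle, if there is one, and apply (∗). From now on let d ≥ 3.

*G is 3-connected.* This is classical [M, W], and the proof of Lemma 1 gives it with one addition. We may assume that G is not complete. Minimise over the non-empty sets A with AT ≠ Γ. The only new point is to check that n(A ∪ aA) ≥ κ when (A ∪ aA)T = Γ. The set A′ = Γ∖AT also competes in the minimisation, and its neighbours are neighbours of A. Hence |A′| ≥ |A|, and

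$$n(A\cup aA)=|\Gamma|-|A\cup aA|\ge|\Gamma|-|A|-|A'|=\kappa .$$

So κ ≥ 3 as before, which means that G is 3-connected.

*The sphere.* Tutte's theorem [Tu; D, §4.2] states that the face boundaries of a finite 3-connected plane graph are exactly its chordless non-separating cycles. They therefore form a Γ-invariant set. Attaching a disc along each of them gives S², which by (∗) is a simplified Cayley complex of Γ.

*Not the plane.* Suppose that a simplified Cayley complex X with 1-skeleton G lies in ℝ². Each open 2-cell is closed in ℝ²∖G, and it is open by invariance of domain. So it is a bounded face of G. Every bounded face arises in this way, since otherwise its boundary would not be null-homotopic in X.

Hence the edges lying on exactly one 2-cell are those of the outer cycle C. This set of edges is Γ-invariant, so C contains every vertex. As C has no chord, G = C, contradicting d ≥ 3. ∎
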